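\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\newtheorem*{LBconj}{Galkin's Lower Bound Conjecture}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\iu}{\mathbf{i}}
\newcommand{\rmax}{\rho_{\max}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Lower bounds for the quantum spectral radius]{Lower Bounds for the Quantum Spectral Radius of Toric Fano Manifolds}
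\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every toric Fano manifold of dimension $n$ and Picard number $r$, we show that quantum multiplication by the first Chern class has a real eigenvalue at least $\max\{r,n/(46r)\}>\sqrt n/7$, for a suitable choice of quantum parameters equal to $\pm1$. For generalized Bott manifolds and for unimodular fans we obtain a bound of order $n/\log(3r)$, and this order is optimal for the former. Thus Galkin's lower bound survives a sign twist, up to a factor depending only on the Picard number.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Fano manifold. Each value of the quantum parameter $\bq\in H^2(X,\bZ)\otimes\bC^\times$ gives a product $\star_\bq$ on the even cohomology of $X$, and hence an operator
$$\hat c_1(\bq): H^{\rm ev}(X)\longrightarrow H^{\rm ev}(X);\quad \alpha\mapsto c_1(X)\star_\bq\alpha.$$
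We denote its spectral radius by $\rho(\bq)$, and put $\rho:=\rho(\mathbf 1)$. The number $\rho$ is the subject of Conjecture $\cO$ of Galkin, Golyshev and Iritani \cite{GGI}, on which their Gamma conjecture I rests. In \cite{Gal}, Galkin reported that he could prove no lower bound for $\rho$, even for toric $X$, and suggested the following one.

\begin{LBconj}
Every Fano manifold $X$ satisfies $\rho\geq\dim X+1$, and only projective spaces attain equality.
\end{LBconj}

\noindent The inequality is known for Grassmannians of several types \cite{ESSSW,ChHa} and for projective complete intersections \cite{Ke}. Hu, Ke, Li and Su \cite{HKLS} disproved it with the toric manifolds $\bP_{\bP^n}(\cO\oplus\cO(3))$. This raises the question whether the dimension forces $\hat c_1$ to have a large eigenvalue at all. The one eigenvalue that is easy to locate on every toric Fano manifold, the conifold value of \cite{Gal}, does not help: it can be less than $10$ in arbitrarily large dimension (Remark \ref{rmkcon}).

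We answer this question for all toric Fano manifolds, allowing the phases of $\bq$ to vary. The spectrum of $\hat c_1(\bq)$ away from $\bq=\mathbf 1$ has already proved useful for the Gamma conjectures \cite{GHIKLS,HKLS2}. Define
$$\rmax:=\max\{\rho(\bq)\mid \bq\in H^2(X,\bZ)\otimes U(1)\}.$$
Our main result is the following.

\begin{thm}\label{mainthm}
Let $X$ be a toric Fano manifold of dimension $n\geq1$ and Picard number $r$. Then $\rmax$ is an eigenvalue of $\hat c_1(\bq)$ for some $\bq$ with $\bq^2=\mathbf 1$, and
$$\rmax\ \geq\ \max\Big\{r,\ \frac{n+r}{46\,r}\Big\}\ >\ \frac{\sqrt{n+r}}{7}.$$
If $X$ is a generalized Bott manifold, or if its fan is unimodular, then
$$\rmax\ \geq\ \frac{n+r}{90\log(3r)}.$$
For generalized Bott manifolds the last bound is optimal up to the constant $90$.
\end{thm}

\noindent The full statement is \textbf{Theorem \ref{mainthm2}}. In particular $\rmax$ grows at least linearly with the dimension when the Picard number is bounded, and only finitely many toric Fano manifolds, of all dimensions together, have $\rmax$ below a given number. The theorem concerns $\rmax$. We obtain the same bounds for $\rho$ under a parity condition on the toric divisors, but not for all toric Fano manifolds.

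As in \cite{HKLS,GHIKLS}, we start from mirror symmetry and turn the spectral radius into an optimization problem. For $\rmax$ this problem is real: one maximizes an entropy function over a union of cones of curve classes. The main step is then the inequality
\begin{equation}\label{introsine}
\Big|\sum_{i}\sin(D_i\cdot x)\Big|\leq\frac{15}{2}\,\rmax\qquad\mbox{for all }x\in H_2(X,\bR),
\end{equation}
where the $D_i$ are the toric divisors. We prove it by testing the entropy on curve classes prescribed modulo $2$ and modulo $3$, whose existence depends on the smoothness of $X$. The frequencies $D_i$ lie in an open half-space, so classical harmonic analysis shows that the left side of \eqref{introsine} cannot be small everywhere.

\section{Galkin's lower bound for toric Fano manifolds}

Throughout, $X$ is a toric Fano manifold of dimension $n\geq 1$ and Picard number $r$, and $m:=n+r$. We write $\iu=\sqrt{-1}$. Our goal is Theorem \ref{mainthm2}.

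\subsection{Mirror symmetry for $X$}

We refer to \cite{CLS} for toric geometry. Let $v_1,\ldots,v_m\in\bZ^n$ be the primitive ray generators of the fan, and $D_1,\ldots,D_m\in H^2(X,\bZ)$ the corresponding divisor classes. A subset $I\subset\{1,\ldots,m\}$ is a \emph{face} if $\{v_i\}_{i\in I}$ is the set of generators of a cone of the fan. The intersection numbers $a_i=D_i\cdot a$ identify $H_2(X,\bZ)$ with the rank $r$ lattice
$$L:=\Big\{a\in\bZ^m\ \Big|\ \sum_i a_iv_i=0\Big\}.$$
For $a\in L_\bR:=L\otimes\bR$ put $\deg a:=c_1(X)\cdot a=\sum_ia_i$. We need three facts.
\begin{enumerate}
\item[(F1)] Every point of $\bZ^n$ equals $\sum_is_iv_i$ for some $s\in\bZ_{\geq0}^m$ whose support is a face.
\item[(F2)] Some $p\in L$ has all its entries positive.
\item[(F3)] If $\sigma$ is a maximal face and $a\in L_\bR$ satisfies $a_i\geq0$ for all $i\notin\sigma$, then $\deg a\geq\sum_{i\notin\sigma}a_i$.
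\end{enumerate}
Here (F1) holds because the fan is smooth and complete, and (F2) follows by applying (F1) to $-\sum_iv_i$. For (F3), let $u$ be the integral linear form with $u(v_i)=1$ for $i\in\sigma$. Since $-K_X$ is ample, $u(v_i)\leq0$ for $i\notin\sigma$. It remains to note that $\deg a=\sum_i(1-u(v_i))a_i$.

The curve classes that we use lie in
$$\cC:=\big\{a\in L_\bR\ \big|\ \{i\mid a_i<0\}\mbox{ is a face}\big\}.$$
This is a finite union of closed cones, one for each maximal face $\sigma$. The entries outside $\sigma$ determine an element of $L_\bR$. So by (F3), $\deg$ is positive on $\cC\setminus\{0\}$, and $\cC\cap\{\deg=1\}$ is compact.

A vector $\bc\in(\bC^\times)^m$ defines a quantum parameter by $\bq^a=\prod_i\bc_i^{a_i}$ for $a\in L$, and every $\bq$ arises in this way. The mirror superpotential is
$$f_\bc(\bx):=\sum_{i=1}^m\bc_i\,\bx^{v_i},\qquad\bx\in(\bC^\times)^n.$$
By \cite{Bat2,Giv}, the ring $(H^*(X),\star_\bq)$ is isomorphic to the Jacobi ring of $f_\bc$, with $D_i\mapsto \bc_i\bx^{v_i}$. This has the following consequence; see \cite{Auroux,OsTy}.

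\begin{prop}\label{eigncrit}
The eigenvalues of $\hat c_1(\bq)$ are the critical values of $f_\bc$.
\end{prop}

We also use Givental's mirror theorem, with the loop parameter set equal to $1$. For $\tau\in H^2(X,\bC)$, let $\star_\tau$ be the quantum product at $\bq^a=e^{\tau\cdot a}$.

\begin{prop}[\cite{Giv}; see also \cite{CoKa}]\label{givental}
There is a holomorphic map $S:H^2(X,\bC)\to GL(H^*(X))$ such that $\partial_DS=S\circ(D\,\star_\tau)$ for all $D\in H^2(X,\bC)$, and
$$S(\tau)1=e^\tau\sum_{a\in L}e^{\tau\cdot a}J_a,\qquad J_a:=\prod_{i=1}^m\frac{\prod_{k\leq0}(D_i+k)}{\prod_{k\leq a_i}(D_i+k)}.$$
\end{prop}

\subsection{Distribution of critical values of $f_\bc$}

Put
$$\phi(t):=t-t\log|t|,\quad\phi(0):=0,\qquad\Phi(a):=\sum_{i=1}^m\phi(a_i).$$
For $s>0$ and $a\in L_\bR$ we have
\begin{equation}\label{scale}
\Phi(sa)=s\,\Phi(a)-s\log s\cdot\deg a.
\end{equation}
We consider the following problem.

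\begin{prob}\label{NLP}
$\textnormal{Maximize }\ \Phi(a)\quad\textnormal{subject to }\ a\in\cC.$
\end{prob}

By \eqref{scale} and the compactness of $\cC\cap\{\deg=1\}$, the maximum is attained and is positive. We denote it by $R$. The next proposition is a version, for the quantum differential equation, of the classical relation between the convergence of Horn series and the Horn--Kapranov parametrization of discriminants \cite{Kap,PST}.

\begin{prop}\label{formula}
We have $\rmax=R$, and $R$ is an eigenvalue of $\hat c_1(\bq)$ for some $\bq$ with $\bq^2=\mathbf 1$. If each class occurs an even number of times in the list $D_1,\ldots,D_m$, then we can take $\bq=\mathbf 1$.
\end{prop}

\begin{proof}
Let $a$ solve Problem \ref{NLP}, and take $p$ as in (F2). For small $\varepsilon>0$ we have $a+\varepsilon p\in\cC$ and
$$\Phi(a+\varepsilon p)-\Phi(a)=\varepsilon\log(1/\varepsilon)\sum_{i:\,a_i=0}p_i+O(\varepsilon).$$
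Hence no entry of $a$ vanishes. Then $a$ is an interior point of $\cC$, and so a critical point of $\Phi|_{L_\bR}$. As $\phi'(t)=-\log|t|$, the vector $(\log|a_i|)_i$ is orthogonal to $L_\bR$. Therefore $|a_i|=\bx^{v_i}$ for some $\bx\in\bR_{>0}^n$ and all $i$, and also $\sum_ia_i\log|a_i|=0$.

Let $\bc_i$ be the sign of $a_i$, so that $\bc_i\bx^{v_i}=a_i$. The relation $\sum_ia_iv_i=0$ says that $\bx$ is a critical point of $f_\bc$. Its critical value is $\sum_ia_i=\Phi(a)=R$. By Proposition \ref{eigncrit}, $R$ is an eigenvalue at a parameter with $\bq^2=\mathbf 1$. Moreover, $D_i=D_j$ implies $\bc_i=\bc_j$. So $\bq=\mathbf 1$ under the parity assumption.

It remains to show that $|\lambda|\leq R$ for any eigenvalue $\lambda$ of $U:=\hat c_1(\bq)$ with $\bq$ unitary. Since $f_{\zeta\bc}=\zeta f_\bc$, we may assume $\lambda\geq0$. Write $\bq^a=e^{\tau_0\cdot a}$ with $\tau_0$ purely imaginary, and put $\tau(t):=\tau_0+c_1(X)\log t$ for $t\geq1$. Below, $K$ denotes constants independent of $t$ and $a$.

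The class $J_a$ is divisible by $\prod_{a_i<0}D_i$, so it vanishes unless $a\in\cC$. For $a\in\cC\cap L$, Stirling's formula and the nilpotence of the $D_i$ give
$$\|J_a\|\leq K(1+\deg a)^Ke^{\Phi(a)}.$$
By \eqref{scale}, $s^{\deg a}e^{\Phi(a)}=e^{s\Phi(a/s)}\leq e^{Rs}$ for all $s>0$. Take $s=(1+\varepsilon)t$ and sum over $a$. We find that $S(\tau)1$, and each of its derivatives in $\tau$, is $O(t^Ke^{(1+\varepsilon)Rt})$ at $\tau=\tau(t)$, for every $\varepsilon>0$.

For homogeneous $\gamma$, the Fano condition gives a finite expansion
$$D\star_\tau\gamma=D\cup\gamma+\sum_{a\neq0}e^{\tau\cdot a}\gamma_a,$$
in which each $\gamma_a$ has cohomological degree at most that of $\gamma$. Thus
$$S(D\cup\gamma)=\partial_D(S\gamma)-\sum_{a\neq0}e^{\tau\cdot a}S\gamma_a.$$
Divisors generate $H^*(X)$. By induction on the degree, the same type of estimate holds for every $S\gamma$ and its derivatives.

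Let $\mu$ act on $H^{2k}(X)$ by $k$. Then $(c_1(X)\star_{\tau(t)})=t\cdot t^{-\mu}Ut^{\mu}$, so the invertible matrix $Y(t):=S(\tau(t))t^{-\mu}$ satisfies
$$Y'=Y\,(U-\mu/t).$$
By Perron's theorem \cite[Chapter X]{Har}, if the coefficient matrix of a linear system converges as $t\to\infty$, then the real part of each eigenvalue of the limit is the exponential growth rate of some solution. Hence $\lambda\leq\limsup_{t\to\infty}t^{-1}\log\|Y(t)\|\leq R$.
\end{proof}

\subsection{A bound for sums of sines}

To estimate $R$ from below we need many points of $\cC$ at which $\Phi$ can be controlled. If $a\in\cC\cap L$ and $a_i\leq1$ for all $i$, then
\begin{equation}\label{small}
R\ \geq\ \Phi(a)\ =\ \deg a+\sum_{i:\,a_i\leq-2}|a_i|\log|a_i|,
\end{equation}
and both terms on the right are nonnegative. The next lemma supplies classes with small positive entries in any congruence class.

\begin{lemma}\label{lift}
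For every $x\in L_\bR$ there is $a\in\cC\cap(x+L)$ with $a_i<1$ for all $i$. Consequently, for every $b\in L$ and every integer $k\geq2$, there is $a\in\cC\cap(b+kL)$ with $a_i\leq k-1$ for all $i$.
\end{lemma}

\begin{proof}
Put $y_i:=x_i-\lfloor x_i\rfloor\in[0,1)$. Then $\sum_iy_iv_i=-\sum_i\lfloor x_i\rfloor v_i$ lies in $\bZ^n$. Write it as $\sum_is_iv_i$ by (F1), and take $a:=y-s$. The negative entries of $a$ lie in the support of $s$, which is a face. For the second statement, apply the first to $b/k$ and multiply by $k$.
\end{proof}

Let $\chi$ be the nontrivial Dirichlet character modulo $3$.

\begin{lemma}\label{modthree}
For every $b\in L$ we have $\big|\sum_i\chi(b_i)\big|\leq\dfrac{3R}{2\log2}$.
\end{lemma}

\begin{proof}
Put $\kappa:=\frac23\log2<\frac12$. For every integer $t\leq2$,
$$\phi(t)\geq(1-\kappa)t+\kappa\chi(t).$$
Indeed, equality holds for $t=0,\pm1,\pm2$. For $t=-k\leq-3$ we have $\phi(t)-(1-\kappa)t=k(\log k-\kappa)>\kappa$.

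Choose $a\in\cC\cap(b+3L)$ with all $a_i\leq2$ by Lemma \ref{lift}. Then
$$R\geq\Phi(a)\geq(1-\kappa)\deg a+\kappa\sum_i\chi(a_i)\geq\kappa\sum_i\chi(b_i).$$
The same argument for $-b$ gives the other sign.
\end{proof}

We now pass from $L$ to $L_\bR$ by rounding one binary digit at a time, a device from discrepancy theory \cite{LSV}. The point is that \eqref{small} controls the error at each step.

\begin{prop}\label{sine}
For every $x\in L_\bR$ we have $\big|\sum_i\sin x_i\big|\leq\frac{15}{2}R$.
\end{prop}

\begin{proof}
Let $\psi:\bR\to\bR$ agree with $\chi$ on $\bZ$ and be affine between consecutive integers. Its slopes are $1$ and $-2$, so
\begin{equation}\label{midpoint}
\Big|\psi(t)-\frac{\psi(t+h)+\psi(t-h)}{2}\Big|\leq\frac32|h|\qquad(t,h\in\bR).
\end{equation}
Put $G(x):=\sum_i\psi(x_i)$, and let $G_k$ be the supremum of $|G|$ on $2^{-k}L$. By Lemma \ref{modthree}, $G_0\leq3R/(2\log2)$.

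Let $k\geq1$ and $x=2^{-k}b$ with $b\in L$. By Lemma \ref{lift}, choose $a\in\cC\cap(b+2L)$ with all $a_i\leq1$. The two points $x^\pm:=x\pm2^{-k}a$ lie in $2^{-(k-1)}L$. If $|a_i|\leq1$, then $x_i^+$ and $x_i^-$ are equal or are consecutive multiples of $2^{-(k-1)}$, and $\psi$ is affine between them. All other indices have $a_i\leq-2$. By \eqref{midpoint} and \eqref{small},
$$\Big|G(x)-\frac{G(x^+)+G(x^-)}2\Big|\leq\frac32\,2^{-k}\sum_{i:\,a_i\leq-2}|a_i|\leq2^{-k}\frac{3R}{2\log2}.$$
Thus $G_k\leq G_{k-1}+2^{-k}\cdot3R/(2\log2)$. Summing over $k$ and using continuity, we obtain
\begin{equation}\label{Gbound}
|G(x)|\leq\frac{3R}{\log2}\qquad\mbox{for all }x\in L_\bR.
\end{equation}

The function $\psi$ is odd and has period $3$, and its slope jumps by $-3\chi(j)$ at the integer $j$. Its Fourier series is therefore
$$\psi(t)=\frac{9\sqrt3}{2\pi^2}\sum_{k\geq1}\frac{\chi(k)}{k^2}\sin\frac{2\pi kt}3.$$
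The coefficients $\chi(k)/k^2$ are completely multiplicative. With $\mu(l)$ now denoting the M\"obius function, inversion gives
$$\sum_i\sin\frac{2\pi x_i}3=\frac{2\pi^2}{9\sqrt3}\sum_{l\geq1}\frac{\mu(l)\chi(l)}{l^2}\,G(lx).$$
Since $\sum_l|\mu(l)\chi(l)|\,l^{-2}=\frac9{10}\cdot\frac{\zeta(2)}{\zeta(4)}=\frac{27}{2\pi^2}$, the inequality \eqref{Gbound} bounds the right side in absolute value by $3\sqrt3\,R/\log2<\frac{15}2R$. Rescaling $x$ finishes the proof.
\end{proof}

\subsection{Estimates of $\rmax$}

We begin with the bound that holds for all toric Fano manifolds. Its first half uses a special facet in the sense of \O bro \cite{Obro}. Its second half adapts the proof of Zygmund's theorem on the exponential integrability of conjugate functions \cite[Chapter VII]{Zyg}.

\begin{prop}\label{general}
We have $R\geq r$ and $R\geq\dfrac{m}{46\,r}$.
\end{prop}

\begin{proof}
By (F1), write $\sum_iv_i=\sum_is_iv_i$ with $s$ supported on a maximal face $\sigma$. The class $a:=(1-s_i)_i$ lies in $\cC\cap L$. Its entries are at most $1$, and the $r$ entries outside $\sigma$ equal $1$. Now \eqref{small} and (F3) give $R\geq\deg a\geq r$.

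For the second bound put $A:=\frac{15}2R$. On the torus $\bT:=L_\bR/L$, with Haar measure of total mass $1$, consider
$$F(x):=\sum_{i=1}^me^{2\pi\iu x_i}.$$
For $k\geq1$, each linear form $x_{i_1}+\cdots+x_{i_k}$ is nonzero on $L_\bR$ by (F2). Hence $\int_\bT F^k=0$, and so $\int_\bT e^{F/A}=1$. By Proposition \ref{sine}, $|\Im F|\leq A$. Taking real parts, we get
\begin{equation}\label{moment}
\int_\bT e^{\Re F/A}\leq\frac1{\cos1}<2.
\end{equation}

By Lemma \ref{lift}, each point of $\bT$ has a representative $a$ with all $a_i<1$ and $\sum_ia_i\geq0$. Such a representative satisfies $\sum_i|a_i|\leq2m$. Let $B\subset\bT$ be the image of $\{x\in L_\bR\mid\sum_i|x_i|\leq m/32\}$. Multiplication by $64$ maps $B$ onto $\bT$. So the translates of $B$ by the $64$-torsion points cover $\bT$, and $B$ has measure at least $64^{-r}$. From $1-\cos t\leq|t|$ we see that $\Re F\geq(1-\frac{\pi}{16})m\geq\frac45m$ on $B$. Now \eqref{moment} yields
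$$\frac{4m}{5A}\leq(6r+1)\log2\leq7r\log2,$$
and therefore $m\leq46\,rR$.
\end{proof}

The factor $r$ can be replaced by a logarithm as soon as some curve class has positive intersections of moderate size with most of the toric divisors.

\begin{lemma}\label{hilbert}
Let $x\in L_\bR$ and $d\geq1$. If $1\leq x_i\leq d$ for all but at most $h$ indices $i$, then
$$m-4h\leq15\,R\log(3d).$$
\end{lemma}

\begin{proof}
Put $\alpha:=1/\sqrt3$ and $\beta:=\sqrt3\,d$. The positive measure $d\nu:=(e^{-\alpha t}-e^{-\beta t})\,dt/t$ on $(0,\infty)$ has total mass $\log(\beta/\alpha)=\log(3d)$, and
$$\int_0^\infty\sin(ty)\,d\nu(t)=\arctan(y/\alpha)-\arctan(y/\beta).$$
The right side is at least $\frac\pi3-\frac\pi6=\frac\pi6$ for $1\leq y\leq d$, and at least $-\frac\pi2$ for all real $y$. Apply Proposition \ref{sine} to $tx$ and integrate against $\nu$:
$$\frac\pi6(m-h)-\frac\pi2h\leq\frac{15}2R\log(3d).$$
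The claim follows, since $45/\pi<15$.
\end{proof}

We call the fan \emph{unimodular} if every $n\times n$ minor of the matrix $(v_1,\ldots,v_m)$ is $0$ or $\pm1$; see \cite{Tu} for this class of Fano polytopes. A \emph{generalized Bott manifold} is obtained from a point by repeatedly taking the projective bundle of a direct sum of line bundles.

\begin{prop}\label{logprop}
If the fan of $X$ is unimodular, then $R\geq m/(15\log(3r))$. If $X$ is a generalized Bott manifold, then $R\geq m/(90\log(3r))$.
\end{prop}

\begin{proof}
The extremal rays of the cone $L_\bR\cap\bR^m_{\geq0}$ are spanned by linear relations among the $v_i$ with minimal support. In the unimodular case, Cramer's rule shows that they are spanned by vectors with entries in $\{0,1\}$. By (F2) and Carath\'eodory's theorem, the supports of at most $r$ of these vectors cover $\{1,\ldots,m\}$. Their sum has all entries in $[1,r]$, and Lemma \ref{hilbert} applies with $h=0$.

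Now let $X$ be a generalized Bott manifold. The indices split into blocks $P_1,\ldots,P_r$, one for each stage, numbered from the last fiber down to the base. A set of indices is a face exactly when it contains no block. The vector $\sum_{i\in P_j}v_i$ lies in the span of the blocks $P_1,\ldots,P_{j-1}$, and this span is a union of cones of the fan. So (F1) gives the primitive relation $\gamma^j\in L$ of \cite{Bat1}, whose entries are $1$ on $P_j$, nonpositive on the earlier blocks and zero on the later ones. As $\gamma^j\in\cC\setminus\{0\}$, we have $\deg\gamma^j>0$.

For $i\in P_j$ put $k_i:=-\sum_{l>j}\gamma^l_i\in\bZ_{\geq0}$. Let $g$ be the number of indices with $k_i=0$, and $h$ the number with $k_i\geq2$. Since $\sum_i(1-k_i)=\sum_j\deg\gamma^j>0$, we have $h\leq g$.

Let $t_1,\ldots,t_r$ be independent random angles, each distributed according to the Poisson kernel of the point $\iu/2$ of the unit disc. Thus $\mathbb E\,e^{\iu kt_j}=(\iu/2)^k$ for integers $k\geq0$. The random class $y:=\sum_jt_j\gamma^j$ satisfies
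$$\mathbb E\,e^{\iu y_i}=(\iu/2)(-\iu/2)^{k_i}.$$
The imaginary part is $\frac12$ if $k_i=0$, is $0$ if $k_i=1$, and is at least $-\frac18$ otherwise. By Proposition \ref{sine},
$$\tfrac38h\leq\tfrac12g-\tfrac18h\leq\tfrac{15}2R,\qquad\mbox{so}\quad h\leq20R.$$

Finally take $x:=\sum_j(r+1-j)\gamma^j$, and let $i\in P_j$. If $k_i=0$, then $x_i=r+1-j$. If $k_i=1$, then $x_i=l-j$ for some $l>j$. In both cases $1\leq x_i\leq r$. Lemma \ref{hilbert} gives
$$m\leq80R+15R\log(3r)\leq90R\log(3r).\qedhere$$
\end{proof}

We next check that the logarithm cannot be removed. The examples imitate the acyclic directed graphs with nearly balanced cuts found by Charikar, Makarychev and Makarychev \cite{CMM}.

\begin{prop}\label{sharp}
For every $r\geq1$ there are Fano generalized Bott manifolds of Picard number $r$ and arbitrarily large dimension with $R\leq22\,m/\log(3r)$. They can be chosen so that each class occurs an even number of times among the $D_i$.
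\end{prop}

\begin{proof}
Fix an integer $M\geq r$. For $1\leq k,j\leq r$ put
$$e_k:=2\lfloor M/k\rfloor,\qquad E_k:=e_1+\cdots+e_k,\qquad s_j:=14M+E_r-E_{r-j},$$
with $E_0:=0$. We build $X$ in the order $j=r,r-1,\ldots,1$. At stage $j$ we take the bundle of lines in
$$\cO^{\oplus s_j}\oplus\bigoplus_{l>j}\cO(-H_l)^{\oplus e_{l-j}},$$
and let $H_j$ be its relative hyperplane class. The block $P_j$ consists of $s_j$ divisors of class $H_j$ and, for each $l>j$, of $e_{l-j}$ divisors of class $H_j-H_l$. These multiplicities are even. The primitive relations form the basis dual to $H_1,\ldots,H_r$, and
$$c_1(X)=\sum_j\delta_jH_j,\qquad\delta_j=s_j+E_{r-j}-E_{j-1}=14M+E_r-E_{j-1}\geq14M.$$
Primitive relations generate the Mori cone \cite{Bat1}, so $X$ is Fano. We also have
\begin{equation}\label{count}
\sum_j\delta_j=14Mr+\sum_kke_k\leq16Mr,\qquad m=14Mr+rE_r\geq2Mr\log(3r),
\end{equation}
where the last inequality uses $E_r\geq2M\log r-2M$.

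Let $a\in\cC$ and $y_j:=H_j\cdot a$. Then all $y_j\geq0$. Otherwise, for the largest $j$ with $y_j<0$, the class $a$ would be negative on the whole block $P_j$. We can write
$$\Phi(a)=\sum_j\delta_j\phi(y_j)+Q,\qquad Q:=\sum_{j<l}e_{l-j}\big(\phi(y_j-y_l)-\phi(y_j)+\phi(y_l)\big).$$
Put $w_j(\xi):=e^{\iu y_j\xi}-1$. The identity $\int_0^\infty(\sin t\xi-t\sin\xi)\,\xi^{-2}d\xi=-t\log|t|$ gives
$$Q=\int_0^\infty\sum_{j<l}e_{l-j}\Im(w_j\overline{w_l})\,\frac{d\xi}{\xi^2}.$$
Hilbert's inequality \cite{HLP} states that $\big|\sum_{j\neq l}w_j\overline{w_l}/(l-j)\big|\leq\pi\sum_j|w_j|^2$. Since $|e_k-2M/k|\leq2$ and $r\leq M$, it follows that
$$\sum_{j<l}e_{l-j}\Im(w_j\overline{w_l})\leq\pi M\sum_j|w_j|^2+2\sum_{j<l}|w_j||w_l|\leq(\pi+1)M\sum_j|w_j|^2.$$
As $\int_0^\infty|w_j|^2\xi^{-2}d\xi=\pi y_j$, we get $Q\leq14M\sum_jy_j\leq\sum_j\delta_jy_j$. The maximum of $\phi(y)+y$ on $y\geq0$ is $e$. By \eqref{count},
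$$\Phi(a)\leq e\sum_j\delta_j\leq44Mr\leq\frac{22\,m}{\log(3r)}.\qedhere$$
\end{proof}

\begin{thm}\label{mainthm2}
Let $X$ be a toric Fano manifold of dimension $n\geq 1$ and Picard number $r$. Then $\rmax=\max_{\cC}\Phi$, and this number is an eigenvalue of $\hat c_1(\bq)$ for some $\bq$ with $\bq^2=\mathbf 1$. Moreover, the following hold.
\begin{enumerate}
\item $\rmax\geq\max\{r,\,(n+r)/(46r)\}>\sqrt{n+r}/7$.
\item If some $x\in H_2(X,\bR)$ satisfies $1\leq D_i\cdot x\leq d$ for all $i$, then $\rmax\geq(n+r)/(15\log(3d))$. If the fan is unimodular, we can take $d=r$.
\item If $X$ is a generalized Bott manifold, then $\rmax\geq(n+r)/(90\log(3r))$.
\item If each class occurs an even number of times among the toric divisors, then $\rho=\rmax$, so that $\rho$ obeys the same bounds.
\end{enumerate}
For every $r$ there are infinitely many Fano generalized Bott manifolds of Picard number $r$ with $\rho=\rmax\leq22(n+r)/\log(3r)$.
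\end{thm}

\begin{proof}
The first assertion and (4) are Proposition \ref{formula}. Proposition \ref{general} gives the first inequality in (1), and the product of its two bounds gives $R^2\geq m/46$. Parts (2) and (3) follow from Lemma \ref{hilbert} and from Proposition \ref{logprop} and its proof. The last assertion follows from Proposition \ref{sharp} and (4).
\end{proof}

\begin{remark}\label{rmkcon}
The conifold value $T_{\rm con}=\min_{\bR^n_{>0}}f_{\mathbf 1}$ has no lower bound that tends to infinity with $n$. Consider the tower of $r$ $\bP^2$-bundles with ray generators $v_j,v_j',v_j''$ and primitive relations
$$v_1+v_1'+v_1''=0,\qquad v_j+v_j'+v_j''=2v_{j-1}\quad(2\leq j\leq r).$$
It is a Fano manifold of dimension $2r$. These relations are respected by the linear form $\xi$ with $\xi(v_j)=-(3/2)^j$, with $\xi(v_1')=\xi(v_1'')=3/4$, and with $\xi(v_j')=\xi(v_j'')=-\frac14(3/2)^{j-1}$ for $j\geq2$. Hence
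$$T_{\rm con}\leq f_{\mathbf 1}(e^\xi)\leq2e^{3/4}+\sum_{j\geq1}\big(e^{-(3/2)^j}+2e^{-(3/2)^j/4}\big)<10,$$
whereas $\rmax\geq r$. Debarre \cite{Deb} used towers of a similar kind to produce Fano manifolds of large degree.
\end{remark}

\begin{remark}
Two questions are left open. The first is whether $\rho\geq c\,\rmax$ for all toric Fano manifolds, with an absolute constant $c>0$. This would carry Theorem \ref{mainthm2} over to $\bq=\mathbf 1$ without the parity condition.

The second is whether the bound of order $n/\log(3r)$ holds for all toric Fano manifolds. A proof would need more about the fan than Proposition \ref{sine} and {\rm(F2)}, because Bourgain \cite{Bou} constructed sums of $m$ sines with distinct positive integer frequencies that are uniformly $O(m^{2/3})$.
\end{remark}

\end{document}
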